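\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{\par\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Landau-De Gennes theory of nematic liquid crystals:\\ a short proof of the Oseen-Frank limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Majumdar and Zarnescu proved that, as the elastic constant tends to zero, global minimizers of the Landau-De Gennes energy in a three-dimensional domain converge along a subsequence to an Oseen-Frank minimizer, strongly in $W^{1,2}$ and uniformly away from the singularities of the limit. We give a short proof of their theorem, based on a $W^{2,2}$ bound that does not depend on the elastic constant. The bound follows from the monotonicity formula, one integration by parts and a maximal function inequality. One argument covers the interior and the boundary, and it needs no maximum principle, clearing-out lemma or rescaling.
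\end{abstract}

\section{Introduction}

A nematic liquid crystal is a fluid whose rod-like molecules have a locally preferred orientation \cite{dg}. The \emph{Oseen-Frank} theory describes this orientation by a unit vector field $n$, whose energy, in the one-constant approximation, is
\[
\mathcal{F}_{OF}[n]=\int_\Omega|\nabla n|^2\,dx .
\]
The \emph{Landau-De Gennes} theory uses instead a field $Q$ of symmetric traceless $3\times3$ matrices, and so allows for biaxial and isotropic states as well. At low temperature its simplest energy is
\[
\mathcal{F}_{LG}[Q]=\int_\Omega\frac L2|\nabla Q|^2+f_B(Q)\,dx,\qquad
f_B(Q)=-\frac{a^2}{2}\tr Q^2-\frac{b^2}{3}\tr Q^3+\frac{c^2}{4}(\tr Q^2)^2,
\]
where $a^2,b^2,c^2$ and the elastic constant $L$ are positive. The bulk energy density $f_B$ is least on the set
\[
Q_{\min}=\Big\{s_+\Big(n\otimes n-\frac13 Id\Big):\ n\in\mathbb{S}^2\Big\},\qquad
s_+=\frac{b^2+\sqrt{b^4+24a^2c^2}}{4c^2}.
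\]

Let $\Omega\subset\Rr^3$ be a bounded, simply-connected domain with smooth boundary. We prescribe the boundary values $Q_b=s_+(n_b\otimes n_b-\frac13Id)$, where $n_b\in C^\infty(\partial\Omega;\mathbb{S}^2)$, and denote by $Q^{(L)}$ a global minimizer of $\mathcal{F}_{LG}$. A \emph{limiting harmonic map} is a minimizer of the Dirichlet energy among $Q_{\min}$-valued maps with boundary values $Q_b$. Such a map comes from an Oseen-Frank minimizer, as recalled in Section~\ref{sec:prelim}. The two theories are linked by the following theorem of Majumdar and Zarnescu \cite{mz}.

\begin{theorem}\label{thm:main}
Let $L_k\to0^+$.
\begin{itemize}
\item[(i)] A subsequence of $Q^{(L_k)}$ converges strongly in $W^{1,2}(\Omega)$ to a limiting harmonic map $Q^{(0)}$.
\end{itemize}
Along any such subsequence, and for any compact $K\subset\overline\Omega$ containing no singularity of $Q^{(0)}$:
\begin{itemize}
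\item[(ii)] $Q^{(L_k)}\to Q^{(0)}$ uniformly on $K$;
\item[(iii)] $f_B(Q^{(L_k)})\to\min f_B$ uniformly on $K$.
\end{itemize}
\end{theorem}

In \cite{mz}, part (iii) is proved up to the boundary and part (ii) for $K\subset\Omega$. The extension of (ii) to the boundary is due to Nguyen and Zarnescu \cite{nz}, who also obtained convergence in stronger norms.

Part (i) is a soft argument, as in \cite{bbh}, and the difficulty lies in (ii) and (iii). The proof in \cite{mz} starts from the maximum principle, a gradient bound of order $L^{-1/2}$, and interior and boundary monotonicity formulae. These give a clearing-out result, which places $Q^{(L)}$ uniformly close to $Q_{\min}$. A Bochner inequality then becomes available, and Schoen's rescaling argument \cite{schoen} with a Harnack inequality yields a Lipschitz bound. The scheme goes back to work on the harmonic map flow \cite{cs,cl93}. The shortest version we know is that of Contreras, Lamy and Rodiac \cite{clr}, who treat general potentials and reach the boundary through a separate gradient estimate on $\partial\Omega$. Recent work on related functionals \cite{insz,fww} follows the same scheme. A different, variational proof was found by Contreras and Lamy \cite{cl}. It covers anisotropic elastic energies, and it requires a boundary modification lemma, a compactness argument, and separate treatments of large and small scales.

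Our proof aims at a weaker estimate, which suffices in three dimensions: a bound in $W^{2,2}$. Let $e$ be the energy density divided by $L$, as in (\ref{eq:e}), and put $g=\sqrt{1+e}$. If we ignore a cut-off function and bounded terms, the argument reads
\begin{equation}\label{eq:chain}
\int|\nabla^2Q|^2\ \le\ C\int g^4\ \le\ C\delta\int|\nabla g|^2\ \le\ C\delta\int|\nabla^2Q|^2 .
\end{equation}
The first inequality is an integration by parts, which has no boundary term because $Q_b$ minimizes $f_B$. The second holds for any function with $\int_{B_r}g^2\le\delta r$ on small balls, and the monotonicity formula makes $\delta$ small away from the singularities. The third is the chain rule, because the equation expresses the derivative of the bulk term through $\Delta Q$. We absorb the last term in the first, and (ii) and (iii) follow from the Sobolev embedding. We never need to know beforehand that $Q^{(L)}$ is close to $Q_{\min}$, or even uniformly bounded, and no regularity theory for harmonic maps is used.

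The ingredients have known sources. The first inequality in (\ref{eq:chain}) is an integrated form of part of the Bochner computation, and the lower bound on the Hessian of $f_B$ behind it appears, near $Q_{\min}$, in \cite{mz,clr}. The second is a localized form of an inequality of Adams \cite{adams}, which we prove by Hedberg's method \cite{hedberg}. Interpolation inequalities of this type were used by Moser \cite{moser} to estimate second derivatives of approximate harmonic maps. Feng and Hong \cite{fh} obtained higher-order integral estimates for a related Landau-De Gennes system, with uniform convergence as a hypothesis. The monotonicity formula is that of \cite{lr,mz,clr}; we shorten its proof by adding together two test fields that are used separately in \cite{mz,clr}. What is new, as far as we know, is the use of (\ref{eq:chain}) for the function $g$, which controls the elastic and bulk terms at once, uniformly in $L$ and up to the boundary.

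Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:bulk} contains the one inequality we need for the bulk energy density. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:cons}, which is not needed for the theorem, recovers the rates of convergence found in \cite{mz}.

\section{Preliminaries}\label{sec:prelim}

Let $S_0$ be the space of symmetric traceless $3\times3$ matrices, with scalar product $P\cdot Q=\tr(PQ)$. We write $f=f_B-\min_{S_0}f_B$, and $Df$, $D^2f$ for the gradient and Hessian of $f$ on $S_0$. Repeated indices $i,j$ are summed, $\nu$ is the outer unit normal to $\partial\Omega$, and $\Omega_r(x)=\Omega\cap B_r(x)$. The letter $C$ denotes constants that depend only on $\Omega$, $Q_b$, $a^2$, $b^2$, $c^2$, and \emph{never on} $L$. Any further dependence is shown by a subscript.

The admissible classes are
\[
\Acal_Q=\{Q\in W^{1,2}(\Omega;S_0):\ Q=Q_b\text{ on }\partial\Omega\},\qquad
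\Acal_0=\{Q\in\Acal_Q:\ Q\in Q_{\min}\text{ a.e.}\}.
\]
The class $\Acal_0$ is not empty, since $n_b$ has an extension in $W^{1,2}(\Omega;\mathbb{S}^2)$ \cite[Lemma 1.1]{hkl}. Hence $E_0=\inf_{\Acal_0}\frac12\int_\Omega|\nabla Q|^2$ is finite. Minimizing $\mathcal{F}_{LG}$ over $\Acal_Q$ is the same as minimizing the integral of
\begin{equation}\label{eq:e}
e_L(Q)=\frac12|\nabla Q|^2+\frac1Lf(Q).
\end{equation}
A minimizer $Q=Q^{(L)}$ exists by the direct method and solves
\begin{equation}\label{eq:EL}
L\Delta Q=Df(Q)\quad\text{in }\Omega .
\end{equation}
As $Df$ is cubic and $W^{1,2}\subset L^6$, the right-hand side is in $L^2$. So $Q\in W^{2,2}(\Omega)\subset C^{0,1/2}(\overline\Omega)$, and $Q\in C^\infty(\overline\Omega)$ by Schauder theory. Comparison with the maps in $\Acal_0$, and Poincar\'e's inequality, give
\begin{equation}\label{eq:energy}
\int_\Omega e_L(Q^{(L)})\le E_0,\qquad \|Q^{(L)}\|_{W^{1,2}(\Omega)}\le C .
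\end{equation}

A limiting harmonic map is a map $Q^{(0)}\in\Acal_0$ attaining $E_0$, as in \cite[Section 2]{mz}. Its \emph{singular set} $\Sigma$ is the closed set of points of $\overline\Omega$ that have no neighbourhood in $\overline\Omega$ on which $Q^{(0)}$ is smooth. It is a finite subset of $\Omega$ \cite{su1,su2}, although we shall not use this.

\begin{remark}
{\rm On a simply-connected domain, every $Q\in W^{1,2}(\Omega;Q_{\min})$ has the form $s_+(n\otimes n-\frac13Id)$ with $n\in W^{1,2}(\Omega;\mathbb{S}^2)$ \cite{bz}, and then $|\nabla Q|^2=2s_+^2|\nabla n|^2$. So the director $n^{(0)}$ of $Q^{(0)}$ minimizes $\mathcal{F}_{OF}$ for its own boundary values. These values are $\pm n_b$, with a constant sign on each component of $\partial\Omega$, because integer-valued $W^{1/2,2}$ functions are locally constant \cite[Appendix B]{bbm}. If $\partial\Omega$ is connected, we may therefore take $n^{(0)}=n_b$ on $\partial\Omega$, as stated in \cite{mz}. Otherwise the signs must be allowed. For example, if $\Omega$ is a spherical shell and $n_b$ takes opposite constant values on the two spheres, then $Q_b$ and all the $Q^{(L)}$ are constant.}
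\end{remark}

\section{The bulk energy density}\label{sec:bulk}

\begin{lemma}\label{lem:bulk}
The zero set of $f$ is $Q_{\min}$, and
\begin{equation}\label{eq:hess}
D^2f(Q)(\xi,\xi)\ge-C\big(|Df(Q)|+f(Q)\big)|\xi|^2\qquad\text{for all }Q,\xi\in S_0 .
\end{equation}
\end{lemma}

\pf Both claims are invariant under rotations. Putting the largest eigenvalue first, we may assume that
\begin{equation}\label{eq:SR}
Q=\operatorname{diag}\Big(\frac23S,\ -\frac13S+R,\ -\frac13S-R\Big),\qquad S\ge|R| .
\end{equation}
Then $\tr Q^2=\frac23S^2+2R^2$ and $\tr Q^3=\frac29S^3-2SR^2$. Set
\[
\phi(s)=-\frac{a^2}3s^2-\frac{2b^2}{27}s^3+\frac{c^2}9s^4,\qquad\text{so that}\qquad
\phi'(s)=\frac29s\,(2c^2s^2-b^2s-3a^2).
\]
On $[0,\infty)$ the function $\phi$ is least only at $s_+$, and $\phi''(s_+)>0$. With $\sigma=\sqrt{S^2+3R^2}$ we have
\begin{align*}
f_B(Q)&=\phi(\sigma)+\frac{2b^2}{27}(\sigma^3-S^3)+\frac{2b^2}3SR^2\\
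&=\phi(S)+\Big(-a^2+\frac23b^2S+\frac23c^2S^2\Big)R^2+c^2R^4 .
\end{align*}
By the first line, the only minimizer of the form (\ref{eq:SR}) is the matrix $P$ with $(S,R)=(s_+,0)$. This identifies the zero set. By the second line, the Hessian in the variables $(S,R)$ at $P$ is $\operatorname{diag}(\phi''(s_+),\,2b^2s_+)$, which is positive definite. Hence $|Q-P|\le C|Df(Q)|$ for all $Q$ of the form (\ref{eq:SR}) in a neighbourhood of $P$. There (\ref{eq:hess}) holds, since $D^2f(P)\ge0$ on $S_0$ and $D^2f$ is locally Lipschitz. For the remaining $Q$ of the form (\ref{eq:SR}), the function $f$ is bounded away from zero and grows like $|Q|^4$, so $|D^2f(Q)|\le C(1+|Q|^2)\le Cf(Q)$.
\epf

\section{The limiting harmonic map}\label{sec:main}

\subsection{Convergence of the energy}

\begin{lemma}\label{lem:W12}
Suppose that $L_k\to0^+$ and $Q^{(L_k)}\rightharpoonup Q^{(0)}$ weakly in $W^{1,2}(\Omega)$. Then $Q^{(0)}$ is a limiting harmonic map, the convergence is strong, and
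\begin{equation}\label{eq:L1}
e_{L_k}(Q^{(L_k)})\to\frac12|\nabla Q^{(0)}|^2\quad\text{in }L^1(\Omega).
\end{equation}
\end{lemma}

\pf By (\ref{eq:energy}), $\int_\Omega f(Q^{(L_k)})\le L_kE_0\to0$. Fatou's lemma, along a subsequence converging a.e., gives $Q^{(0)}\in\Acal_0$. Therefore
\[
E_0\le\frac12\int_\Omega|\nabla Q^{(0)}|^2\le\liminf_k\frac12\int_\Omega|\nabla Q^{(L_k)}|^2\le\limsup_k\int_\Omega e_{L_k}(Q^{(L_k)})\le E_0 .
\]
So $Q^{(0)}$ attains $E_0$, the $L^2$ norms of the gradients converge, and $L_k^{-1}\int_\Omega f(Q^{(L_k)})\to0$.
\epf

In the next two lemmas $L>0$ is arbitrary, $Q=Q^{(L)}$ and $e=e_L(Q)$.

\begin{lemma}[Monotonicity]\label{lem:mon}
For all $x_0\in\overline\Omega$ and $0<r\le\rho$,
\[
\frac1r\int_{\Omega_r(x_0)}e\ \le\ \frac1\rho\int_{\Omega_\rho(x_0)}e+C\rho .
\]
\end{lemma}

\pf By (\ref{eq:EL}), the tensor $T_{ij}=e\,\delta_{ij}-\partial_iQ\cdot\partial_jQ$ is divergence-free. Thus, for every Lipschitz vector field $X$,
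\begin{equation}\label{eq:stress}
\int_\Omega T_{ij}\,\partial_jX_i=\int_{\partial\Omega}T_{ij}X_i\nu_j .
\end{equation}
Take $x_0=0$, and put $t=|x|$, $h(t)=\big(1/\max\{t,r\}-1/\rho\big)_+$ and $Y=h(t)x$. Then $|Y|\le\mathbf{1}_{B_\rho}$. Since $h\ge0$, $h'\le0$ and $|\nabla Q|^2\le2e$,
\begin{equation}\label{eq:Y}
T_{ij}\,\partial_jY_i=h\,(3e-|\nabla Q|^2)+th'\,(e-|\partial_tQ|^2)\ge(th)'\,e
=\Big(\frac1r\mathbf{1}_{B_r}-\frac1\rho\mathbf{1}_{B_\rho}\Big)e .
\end{equation}
The uniform exterior ball condition gives $\kappa=\kappa(\Omega)$ with $x\cdot\nu\ge-\kappa|x|^2$ on $\partial\Omega$, so $Y\cdot\nu\ge-\kappa\rho$ there. Fix a smooth extension $V$ of $\nu$ to $\overline\Omega$ and set
\[
X=Y+(\kappa+1)\rho V .
\]
On $\partial\Omega$ write $X=X_\nu\nu+X_\tau$ with $X_\tau$ tangential; then $X_\nu\ge\rho$. We use $f(Q_b)=0$ and complete the square in $\partial_\nu Q$ to find
\begin{align*}
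T_{ij}X_i\nu_j&=\frac{X_\nu}2\big(|\nabla_\tau Q_b|^2-|\partial_\nu Q|^2\big)-\partial_{X_\tau}Q_b\cdot\partial_\nu Q\\
&\le\frac{|X|^2}{2X_\nu}|\nabla_\tau Q_b|^2\le C\Big(\frac1\rho\mathbf{1}_{B_\rho}+\rho\Big).
\end{align*}
The area of $\partial\Omega\cap B_\rho$ is at most $C\rho^2$, so the right-hand side of (\ref{eq:stress}) is at most $C\rho$. On the left-hand side, the term containing $V$ is $O(\rho)$, by $|T|\le Ce$ and (\ref{eq:energy}). The lemma now follows from (\ref{eq:Y}).
\epf

\subsection{Two integral inequalities}

Throughout, $\eta\in C_c^\infty(\Rr^3;[0,1])$ is a cut-off function. It need not vanish on $\partial\Omega$.

\begin{lemma}\label{lem:H2}
We have $\displaystyle\int_\Omega\eta^2|\nabla^2Q|^2\le C\int_\Omega\eta^2e^2+C_\eta$.
\end{lemma}

\pf By (\ref{eq:hess}) and (\ref{eq:EL}),
\begin{equation}\label{eq:point}
-\frac1LD^2f(Q)(\partial_iQ,\partial_iQ)\le C\Big(|\Delta Q|+\frac{f(Q)}L\Big)|\nabla Q|^2\le\frac12|\Delta Q|^2+Ce^2 .
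\end{equation}
Multiply (\ref{eq:EL}) by $L^{-1}\eta^2\Delta Q$ and integrate by parts. There is no boundary term, because $Df(Q_b)=0$. We obtain
\[
\int_\Omega\eta^2|\Delta Q|^2=-\frac1L\int_\Omega\eta^2D^2f(Q)(\partial_iQ,\partial_iQ)-2\int_\Omega\eta\,\partial_i\eta\ \Delta Q\cdot\partial_iQ .
\]
By (\ref{eq:point}), Young's inequality and (\ref{eq:energy}), it follows that $\int_\Omega\eta^2|\Delta Q|^2\le C\int_\Omega\eta^2e^2+C_\eta$.

Fix a smooth extension $G$ of $Q_b$ to $\overline\Omega$. The map $w=\eta(Q-G)$ vanishes on $\partial\Omega$, so it satisfies the classical estimate $\|\nabla^2w\|_{L^2(\Omega)}\le C\|\Delta w\|_{L^2(\Omega)}$ \cite[Section 6.3.2]{evans}. By (\ref{eq:energy}), both $\nabla^2w-\eta\nabla^2Q$ and $\Delta w-\eta\Delta Q$ have $L^2$ norm at most $C_\eta$. This gives the claim.
\epf

The second inequality does not involve the equation. Since $\Omega$ is smooth and bounded, it satisfies the cone condition: there is $r_0>0$ such that each $x\in\Omega$ is the vertex of a circular cone, of aperture independent of $x$, whose intersection $\Gamma_r$ with $B_r(x)$ lies in $\Omega$ for $r\le r_0$.

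\begin{lemma}\label{lem:interp}
Let $g\in C^1(\overline\Omega)$ be positive, and let $\delta>0$ and $0<\rho\le r_0$. Assume that
\begin{equation}\label{eq:morrey}
\int_{\Omega_r(x)}g^2\le\delta r\qquad\text{for all }x\in\Omega\cap\supp\eta\text{ and }0<r\le\rho .
\end{equation}
Then, with $\Lambda=\|\nabla\eta\|_{L^\infty}+1/\rho$,
\[
\int_\Omega\eta^2g^4\le C\delta\int_\Omega\big(\eta^2|\nabla g|^2+\Lambda^2g^2\big).
\]
\end{lemma}

\pf Let $u=\eta g$, and let $M$ be the Hardy--Littlewood maximal function of $|\nabla u|\mathbf{1}_\Omega$. Fix $x\in\Omega\cap\supp\eta$ and $r\le\rho$. Integrating along the segments from $x$ to the points of $\Gamma_r$, and averaging, we get
\[
u(x)\le\frac1{|\Gamma_r|}\int_{\Gamma_r}u+r\int_0^1\Big(\frac1{|\Gamma_{tr}|}\int_{\Gamma_{tr}}|\nabla u|\Big)dt
\le\frac1{|\Gamma_r|}\int_{\Gamma_r}u+CrM(x).
\]
By (\ref{eq:morrey}) and the Cauchy--Schwarz inequality, the mean of $g$ over $\Gamma_r$ is at most $A\sqrt\delta/r$, where $A$ depends only on the aperture. Also $\eta\le\eta(x)+\Lambda r$ on $\Gamma_r$. Hence
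\[
\eta(x)g(x)\le\eta(x)\frac{A\sqrt\delta}r+A\Lambda\sqrt\delta+CrM(x).
\]
If $g(x)\ge2A\sqrt\delta/\rho$, choose $r=2A\sqrt\delta/g(x)$. The first term on the right is then half of the left-hand side. Absorbing it and multiplying by $g(x)$, we find that at $x$
\[
\eta g^2\le C\sqrt\delta\,(M+\Lambda g).
\]
The same bound is immediate if $g(x)<2A\sqrt\delta/\rho$ or if $x\notin\supp\eta$. Square it, integrate, and apply the maximal theorem $\|M\|_{L^2}\le C\|\nabla u\|_{L^2(\Omega)}$ \cite[Chapter I]{stein}.
\epf

\subsection{Uniform convergence in the interior and at the boundary}

\begin{proposition}\label{prop:W22}
Let $L_k\to0^+$ and $Q^{(L_k)}\to Q^{(0)}$ in $W^{1,2}(\Omega)$. If $\supp\eta$ does not meet the singular set $\Sigma$ of $Q^{(0)}$, then the sequence $\eta Q^{(L_k)}$ is bounded in $W^{2,2}(\Omega)$.
\end{proposition}

\pf Write $Q=Q^{(L_k)}$, $e=e_{L_k}(Q)$ and $g=\sqrt{1+e}$. By (\ref{eq:EL}),
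\[
2g\,\partial_ig=\partial_ie=\partial_jQ\cdot\partial_i\partial_jQ+\Delta Q\cdot\partial_iQ .
\]
Since $|\nabla Q|\le\sqrt2\,g$, this gives
\begin{equation}\label{eq:grad}
|\nabla g|\le C|\nabla^2Q| .
\end{equation}
Suppose that (\ref{eq:morrey}) holds for some $\delta$ and some $\rho\le r_0$. Then Lemmas~\ref{lem:H2} and~\ref{lem:interp}, together with (\ref{eq:grad}) and (\ref{eq:energy}), yield
\[
\int_\Omega\eta^2|\nabla^2Q|^2\le C\int_\Omega\eta^2g^4+C_\eta\le C_1\delta\int_\Omega\eta^2|\nabla^2Q|^2+C_{\eta,\rho,\delta},
\]
where $C_1$ depends only on $\Omega,Q_b,a^2,b^2,c^2$. The integrals are finite because $Q$ is smooth. For $\delta=1/(2C_1)$ we obtain $\int_\Omega\eta^2|\nabla^2Q|^2\le2C_{\eta,\rho,\delta}$, which with (\ref{eq:energy}) is the required bound.

It remains to check (\ref{eq:morrey}) for this $\delta$, with one $\rho$ and all large $k$. There is $N$ such that $|\nabla Q^{(0)}|\le N$ on a neighbourhood of $\overline\Omega\cap\supp\eta$ in $\overline\Omega$. So for small $\rho$, all $x\in\Omega\cap\supp\eta$ and all $r\le\rho$, Lemma~\ref{lem:mon} gives
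\[
\frac1r\int_{\Omega_r(x)}g^2\le C(1+N^2)\rho^2+C\rho+\frac1\rho\int_\Omega\Big|e-\frac12|\nabla Q^{(0)}|^2\Big| .
\]
Fix $\rho\le r_0$ so small that the first two terms add up to at most $\delta/2$. By (\ref{eq:L1}), the last term is at most $\delta/2$ for all large $k$.
\epf

\noindent\textbf{Proof of Theorem~\ref{thm:main}.} Part (i) follows from (\ref{eq:energy}) and Lemma~\ref{lem:W12}. Given $K$, choose $\eta$ equal to $1$ on $K$ and with support disjoint from $\Sigma$. The embedding $W^{2,2}(\Omega)\subset C(\overline\Omega)$ is compact in three dimensions. By Proposition~\ref{prop:W22}, the sequence $\eta Q^{(L_k)}$ is therefore precompact in $C(\overline\Omega)$, and its only possible limit is $\eta Q^{(0)}$. This proves (ii). Part (iii) follows from (ii), since $f_B$ is continuous and $Q^{(0)}$ takes its values in $Q_{\min}$.
\epf

\section{Consequences of the convergence results}\label{sec:cons}

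The interior Lipschitz bound of \cite{mz}, and the rates deduced from it there, also follow from Proposition~\ref{prop:W22}. Recall that the biaxiality parameter of $Q\neq0$ is $\beta(Q)=1-6(\tr Q^3)^2/(\tr Q^2)^3$.

\begin{corollary}
Let $L_k\to0^+$ and $Q^{(L_k)}\to Q^{(0)}$ in $W^{1,2}(\Omega)$, and let $K\subset\Omega\setminus\Sigma$ be compact. There is a constant $C'$, independent of $k$, such that on $K$ and for all large $k$,
\[
e_{L_k}(Q^{(L_k)})\le C',\qquad
|\lambda_i(Q^{(L_k)})-\lambda_i(Q^{(0)})|^2\le C'L_k,\qquad
\beta(Q^{(L_k)})\le C'L_k ,
\]
where $\lambda_1\ge\lambda_2\ge\lambda_3$ denote the eigenvalues.
\end{corollary}

\pf We keep the notation of the proof of Proposition~\ref{prop:W22}, with $\eta=1$ near $K$. By (\ref{eq:grad}), $\eta g$ is bounded in $W^{1,2}\subset L^6$, so $e$ is bounded in $L^3$ near $K$. By (\ref{eq:EL}) and (\ref{eq:point}),
\[
\Delta e=|\nabla^2Q|^2+|\Delta Q|^2+\frac2{L_k}D^2f(Q)(\partial_iQ,\partial_iQ)\ge-Ce^2 .
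\]
We now use the local boundedness theorem \cite[Theorem 4.1]{hanlin}: if $v\ge0$ and $-\Delta v\le Wv$ in $B_{2r}\subset\Rr^3$, with $W\in L^q$ and $q>3/2$, then $\sup_{B_r}v$ is bounded in terms of $r$, $q$, $\|W\|_{L^q}$ and $\|v\|_{L^2}$. Taking $v=e$, $W=Ce$ and $q=3$ gives the first estimate.

In particular $f(Q)\le C'L_k$ on $K$. In the representation (\ref{eq:SR}), the positive definite Hessian found in the proof of Lemma~\ref{lem:bulk} then gives $(S-s_+)^2+R^2\le C'L_k$, after enlarging $C'$. This is the second estimate. The third follows from the identity $\beta(Q)=8R^2(S^2-R^2)^2/|Q|^6$.
\epf

\end{document}
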